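\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\En}{\mathcal E}
\newcommand{\ba}{\mathbf a}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\title{Sharp recurrence criteria for the conservative random walk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The conservative random walk on $\Z^d$, introduced by Engl\"ander and Volkov, draws a fresh direction at time $n$ with probability $p_n$ and otherwise goes straight on. We prove that for $d\ge3$ it tends to infinity for every sequence $(p_n)$. For $d=2$ and non-increasing $p_n$, it is recurrent if and only if $\sum p_n/n=\infty$, and each half of this test extends to arbitrary sequences by comparison. We also give an exact test for locally regular sequences that need not be monotone. For unrestricted sequences in the plane, transience is not monotone in $(p_n)$ and admits no series test. This settles the problems on transient dimensions, slow decay and monotonicity posed by Engl\"ander and Volkov.
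\end{abstract}

\tableofcontents

\section{Introduction}

We ask how often a random walk must turn in order to be recurrent. Throughout, $\|x\|$ is the $\ell^1$ norm. The letters $c,C$ denote positive constants that may change from line to line; they are absolute unless stated otherwise.

\subsection{The conservative random walk}

Let $p_1,p_2,\dots\in[0,1]$, and let $\eta_n$ be independent Bernoulli$(p_n)$ variables. We call $n$ an \emph{update time} if $\eta_n=1$.

\begin{definition}[Conservative random walk \cite{EV}]
Let $Y_1$ be uniform on $\{\pm e_1,\dots,\pm e_d\}$. If $n$ is an update time, draw $Y_{n+1}$ uniformly from this set, independently of everything else. Otherwise put $Y_{n+1}=Y_n$. The walk is $S_n=Y_1+\dots+Y_n$, with $S_0=0$.
\end{definition}

\begin{definition}[Recurrence/transience]
As in \cite{EV}, the walk is \emph{recurrent} if a.s.\ it visits $0$ infinitely often, and \emph{strongly transient} if $\|S_n\|\to\infty$ a.s. We call it \emph{fully recurrent} if a.s.\ it visits every site infinitely often.
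\end{definition}

Put $\F_n=\sigma(Y_1,\dots,Y_n,\eta_1,\dots,\eta_{n-1})$. The walk \emph{restarts} at every stopping time $\rho$ of $\sigma(\F_n,\eta_n)$ that is an update time: given the past, $(S_{\rho+n}-S_\rho)_n$ is a conservative walk with sequence $(p_{\rho+n})_n$. If $\sum p_n<\infty$, the walk eventually follows a ray and is strongly transient.

\subsection{Runs and Rademacher sums}

Suppose that $\sum p_n=\infty$. Let $\tau_1<\tau_2<\dots$ be the update times, and let $\tau_0=0$. The $k$th \emph{run} consists of the steps $\tau_{k-1}+1,\dots,\tau_k$. It has length $a_k=\tau_k-\tau_{k-1}$ and direction $\xi_k$. The $\xi_k$ are i.i.d.\ uniform and independent of $\ba=(a_k)_{k\ge1}$. With $\G_k=\sigma(a_1,\dots,a_k)$,
\begin{equation}\label{hazard}
\P(a_k=s\mid\G_{k-1})=p_{\tau_{k-1}+s}\,\P(a_k\ge s\mid\G_{k-1}).
\end{equation}
A run visits a site at most once, so the visits to $w$ are counted by the events
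\[
H_k(w)=\{S_n=w\text{ for some }\tau_{k-1}<n\le\tau_k\}.
\]

Given $\ba$, let $\mu_k$ be the law of $\pm a_1\pm\dots\pm a_k$ with independent fair signs. Define
\[
\varphi_k(\theta)=\prod_{j\le k}\cos(a_j\theta),\qquad
\En_k=\sum_{u\in\Z}\mu_k(u)^2=\frac2\pi\int_0^{\pi/2}\varphi_k(\theta)^2\,d\theta .
\]
Then $\En_k\le\max\mu_k$, and deleting summands cannot decrease the largest atom. We use two classical bounds, valid for all positive integers $a_1,\dots,a_k$:
\begin{align}
\max\mu_k&\le 2^{-k}\binom{k}{\lfloor k/2\rfloor}\le(k+1)^{-1/2},\label{erdos}\\
\max\mu_k&\le Ck^{-5/2}\,\#\{(i,j):1\le i,j\le k,\ a_i=a_j\}.\label{halasz}
\end{align}
The first is due to Erd\H os \cite{Er}. The second is due to Hal\'asz \cite{Ha}; see \cite[Section 6]{NV} for this form.

When $d=2$, the map $x\mapsto(x_1+x_2,x_1-x_2)$ turns each $\xi_j$ into a pair of independent fair signs. Hence
\begin{equation}\label{rotate}
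\P(S_{\tau_k}=x\mid\ba)=\mu_k(x_1+x_2)\,\mu_k(x_1-x_2).
\end{equation}

\subsection{Earlier results in the literature}\label{lit}

The one-dimensional walk was studied in \cite{EVW}. In the plane, Engl\"ander and Volkov \cite{EV} proved recurrence for constant $p_n>0$, and strong transience when $p_n<n^{-1/2-\eps}$ for large $n$. Their Theorem 5.3 gives strong transience for $d\ge2$ if, for some $\eps>\eps'>0$,
\begin{equation}\label{EVreg}
\limsup_{n\to\infty}\ \max_{n-n^{1-\eps'}\le j,k\le n}\frac{p_j}{p_k}<\infty,
\qquad \frac{p_nn^{1-\eps}}{\ln n}\to\infty,
\end{equation}
and
\begin{equation}\label{EVsum}
\sum_n\bigl(p_n/n^{1-\eps}\bigr)^{d/2}<\infty .
\end{equation}
Among their open problems are the following three. Is the walk always strongly transient for $d\ge3$? What happens for $d=2$ under slow decay, such as $p_n\sim1/\ln n$? Does lowering the $p_n$ preserve strong transience?

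The closest later result known to us is by Bhattacharya and Volkov \cite{BV1}. For continuous-time versions of the walk with $d\ge2$, they proved transience at update rates $t^{-\alpha}$, $0<\alpha\le1$, and $(\ln t)^{-\beta}$, $\beta>2$.

Given $\ba$, the embedded process $(S_{\tau_k})$ is a Rademacher walk. Such walks are studied in \cite{BCJ,BV2}. For $d\ge3$ they are always transient, by \cite[Theorem 8.8]{book} as quoted in \cite{BV2}. This does not decide the behaviour of $S$, which can pass through a site in the middle of a very long run.

\subsection{Outline}

In Section~\ref{S3d} we bound the probability that a run hits a site by the amount by which it lowers $\En_k$. This gives strong transience for $d\ge3$ with no hypothesis. Section~\ref{Scool} proves the test $\sum p_n/n$ in the plane. Section~\ref{Sreg} keeps the hypothesis \eqref{EVreg}, in a weaker form, and replaces \eqref{EVsum} by a necessary and sufficient condition. Section~\ref{Sirr} shows that monotonicity fails in the plane, and that no series test for strong transience covers all sequences. Section~\ref{Sopen} lists what remains open, and the Appendix contains two elementary lemmas.

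\section{Arbitrary sequences; transience for $d\ge3$}\label{S3d}

\begin{theorem}[Transient dimensions]\label{T1}
Let $d\ge3$. There is a constant $C_d$ such that, for every sequence $(p_n)$ and every $w\in\Z^d$,
\[
\sum_{n\ge0}\P(S_n=w)\le C_d .
\]
In particular the walk is strongly transient. If $\sum p_n=\infty$, then moreover
\begin{equation}\label{tail}
\sum_{k>K}\P(H_k(w))\le C_dK^{1-d/2}\qquad(K\ge1).
\end{equation}
\end{theorem}

\begin{remark}
The simple random walk shows that the exponent in \eqref{tail} is optimal. Applying \eqref{erdos} to the $d-1$ coordinates that stay fixed during a run gives only $\P(H_k(w))=O(k^{-(d-1)/2})$. That already implies strong transience for $d\ge4$, but not for $d=3$.
\end{remark}

We first prove a planar lemma, which is used in every later section. Its proof rests on a discrete form of Agmon's inequality $\|f\|_\infty^2\le\|f\|_2\|f'\|_2$.

\begin{lemma}[Energy bound]\label{energy}
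Let $d=2$, and fix the run lengths $\ba$. For all $w\in\Z^2$, $0\le j<l$ and numbers $\beta_k\ge0$,
\[
\sum_{k=j+1}^l\beta_k\,\P(H_k(w)\mid\ba)\le2\En_j\Bigl(\sum_{k=j+1}^l\beta_k^2\Bigr)^{1/2}.
\]
\end{lemma}

\begin{proof}
Fix $k$. Write $a=a_k$, $\mu=\mu_{k-1}$ and $g_u(s)=\frac12(\mu(u-s)+\mu(u+s))$. As in \eqref{rotate}, and then by Cauchy--Schwarz and convexity,
\[
\P(H_k(w)\mid\ba)=\sum_{s=1}^ag_{w_1+w_2}(s)\,g_{w_1-w_2}(s)\le\max_I\sum_{y\in I}\mu(y)^2,
\]
where $I$ ranges over the sets of $a$ consecutive integers.

Since $\mu$ has finite support, the total variation of $\mu^2$ along $y+2a\Z$ is at least $2\mu(y)^2$. These progressions are disjoint for different $y\in I$. Therefore
\[
2\sum_{y\in I}\mu(y)^2\le\sum_z\bigl|\mu(z+a)^2-\mu(z-a)^2\bigr|\le\|f_+\|_2\,\|f_-\|_2,
\]
where $f_\pm(z)=\mu(z+a)\pm\mu(z-a)$. Now $f_+=2\mu_k$ and $\|f_+\|_2^2+\|f_-\|_2^2=4\En_{k-1}$. Thus $\En_k\le\En_{k-1}$ and
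\[
\P(H_k(w)\mid\ba)\le2\sqrt{\En_k(\En_{k-1}-\En_k)}.
\]
The lemma follows by Cauchy--Schwarz, because $\sum_{k>j}\En_k(\En_{k-1}-\En_k)\le\En_j^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
Constants here depend on $d$. Assume first that $\sum p_n=\infty$. Give a run the label $0$ if its direction is $\pm e_1$ or $\pm e_2$, and the label $i\ge3$ if its direction is $\pm e_i$. Let $N_i$ be the number of runs with label $i$ among the first $K$.

Condition on $\ba$ and on all labels. The runs with label $0$ form a planar walk. This walk and the coordinates $3,\dots,d$ are mutually independent. A run $k\in(K,2K]$ with label $0$ visits $w$ only if two things happen: the planar walk visits $(w_1,w_2)$ during that run, and the other coordinates of $S_{\tau_{k-1}}$ agree with those of $w$. By Lemma~\ref{energy} and \eqref{erdos}, the conditional expected number of such runs is at most
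\[
2\sqrt K\,(N_0+1)^{-1/2}\prod_{i=3}^d(N_i+1)^{-1/2}.
\]
All these $N_i$ exceed $K/(2d)$, except with probability $Ce^{-cK}$. So the expectation of this bound is at most $CK^{1-d/2}$.

The same argument applies to every pair of coordinates, so
\[
\sum_{K<k\le2K}\P(H_k(w))\le CK^{1-d/2}.
\]
Summing over $K,2K,4K,\dots$ gives \eqref{tail}. Taking $K=1$ bounds the expected number of visits.

If $\sum p_n<\infty$, set $p_n=1$ for $n>N$. This does not change the law of the first $N$ steps. Apply the bound just proved and let $N\to\infty$.
\end{proof}

\section{Cooling dynamics; recurrence/transience on $\Z^2$}\label{Scool}

From now on $d=2$.

\begin{theorem}[Comparison test]\label{T2}
Let $(q_n)$ be a non-increasing sequence in $[0,1]$, and let $(p_n)$ be arbitrary.
\begin{itemize}
\item[(a)] If $\sum q_n/n<\infty$ and $p_n\le q_n$ for all large $n$, then $\sum_n\P(S_n=w)<\infty$ for every $w$, and the walk is strongly transient.
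\item[(b)] If $\sum q_n/n=\infty$ and $p_n\ge q_n$ for all large $n$, then the walk is fully recurrent.
\end{itemize}
In particular, for non-increasing $(p_n)$ the walk is fully recurrent if $\sum p_n/n=\infty$, and strongly transient otherwise.
\end{theorem}

\begin{example}[Slow decay]
If $p_n\asymp(\ln n)^{-\beta}$ with $\beta\ge0$, the walk is fully recurrent for $\beta\le1$ and strongly transient for $\beta>1$. The same holds for $p_n\asymp(\ln n)^{-1}(\ln\ln n)^{-\beta}$.
\end{example}

\begin{remark}
Part (a) contains both planar transience theorems of \cite{EV}. Indeed, under \eqref{EVreg}, summing \eqref{EVsum} over $[n-n^{1-\eps'},n]$ gives $p_n=O(n^{\eps'-\eps})$.
\end{remark}

The theorem follows from two finite-time estimates.

\begin{proposition}[Number of visits]\label{green}
Let $(q_n)$ be non-increasing in $[0,1]$, and let $p_n\le q_n$ for $n\le N$. Then for every $w$,
\[
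\sum_{n=0}^N\P(S_n=w)\le C\Bigl(1+\sum_{n=1}^N\frac{q_n}n\Bigr).
\]
\end{proposition}

\begin{proposition}[Hitting a site]\label{hit}
There is an absolute constant $N_*$ with the following property. Let $N\ge N_*$ and $2\le L\le N$ be integers, and let $p_n\ge1/L$ for $n\le N^{13}$. Then for $\|x\|\le2N$,
\[
\P(S_n=x\text{ for some }1\le n\le N^{13})\ge c\min\Bigl(1,\frac{\ln N}L\Bigr).
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{T2}]
For (a), replace an initial segment of $(q_n)$ by ones and apply Proposition~\ref{green}.

For (b), fix $w$, and put $N_i=2^{14^i}$, $t_i=N_i/2$ and $L_i=\lceil2/q_{N_{i+1}}\rceil$. Let $i$ be large and such that $L_i\le N_i$. We have $p_n\ge1/L_i$ on $[t_i,t_{i+1}]$. Given $\F_{t_i}$, there is therefore an update in $[t_i,N_i]$ with probability at least $1-e^{-1/2}$. The first such update $\rho$ satisfies $\|w-S_\rho\|\le2N_i$ and $\rho+N_i^{13}\le t_{i+1}$. Restarting at $\rho$ and using Proposition~\ref{hit}, we get
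\begin{equation}\label{levy}
\P(w\text{ is visited during }(t_i,t_{i+1}]\mid\F_{t_i})\ge c\min\Bigl(1,\frac{\ln N_i}{L_i}\Bigr).
\end{equation}
Also
\[
\sum_{N_{i+1}<n\le N_{i+2}}\frac{q_n}n\le q_{N_{i+1}}\ln N_{i+2}\le C\,\frac{\ln N_i}{L_i},
\]
so $\sum_i(\ln N_i)/L_i=\infty$. The indices with $L_i>N_i$ contribute a finite amount to this sum. Hence the right side of \eqref{levy} has an infinite sum over the remaining indices. By the conditional Borel--Cantelli lemma, $w$ is a.s.\ visited infinitely often.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{green}]
Replace $q_n$ by $\max(q_n,1/n)$, and then set $p_n=q_n=q_N$ for $n>N$. Thus we may assume that $\sum p_n=\infty$ and that $p_n\le q_n$ for all $n$.

Let $R_K$ be the number of pairs $(i,j)\in(K,2K]^2$ with $a_i=a_j$. For $K<i<j$ we have $\tau_{j-1}\ge K$, so \eqref{hazard} gives $\P(a_j=a_i\mid\G_{j-1})\le q_K$. Hence $\E R_K\le K+K^2q_K$. By Lemma~\ref{energy}, and \eqref{halasz} applied to $a_{K+1},\dots,a_{2K}$,
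\[
\sum_{2K<k\le4K}\P(H_k(w))\le2\sqrt{2K}\;\E\,\En_{2K}\le\frac{C\,\E R_K}{K^2}\le C\Bigl(\frac1K+q_K\Bigr).
\]
The first $N$ steps belong to the first $N$ runs. Sum over $K=2^i\le N$ and use
$\sum_{2^i\le N}q_{2^i}\le1+2\sum_{n\le N}q_n/n$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{hit}]
We may assume that $p_n\ge1/L$ for all $n$. Since $p_n$ may oscillate freely in $[1/L,1]$, we count visits with weights. A visit during run $k$ gets the weight $b_k=\min(a_k,L)$. Put
\[
B_k=\sum_{j\le k}b_j^2,\qquad Q_k=\sum_{j\le k}a_j^2,\qquad\lambda(\theta)=\tfrac1{20}\min(\theta^2,L^{-2}).
\]

\medskip\noindent\underline{STEP ONE}: \emph{a single run.}
Write $a=a_k$ and $b=b_k$, and let $\P'$, $\E'$ denote conditioning on $\G_{k-1}$. By \eqref{hazard}, $\P'(a=s)\ge\P'(a\ge s)/L$. Given $a\ge L$, the excess $a-L$ is thus dominated by a geometric variable with mean $L$ and second moment at most $2L^2$. It follows that
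\begin{equation}\label{ab}
\E'a^2\le5\,\E'b^2 .
\end{equation}

Let $0\le\theta\le\pi/2$. If $a\theta\le1$, then $20\lambda(\theta)b^2\le a^2\theta^2\le2\sin^2(a\theta)$. If $a\theta>1$, then Lemma~\ref{sines} gives
\[
20\lambda(\theta)b^2\le\frac aL\le\frac8L\sum_{s=1}^a\sin^2(s\theta).
\]
Moreover,
\[
\frac1L\,\E'\sum_{s=1}^a\sin^2(s\theta)=\sum_{s\ge1}\frac{\P'(a\ge s)}L\sin^2(s\theta)\le\E'\sin^2(a\theta).
\]
Adding the two cases gives $2\lambda(\theta)\E'b^2\le\E'\sin^2(a\theta)$. Since $\lambda(\theta)b^2\le1$,
\[
\E'\bigl[\cos^2(a\theta)e^{\lambda(\theta)b^2}\bigr]\le\E'\bigl[1-\sin^2(a\theta)+2\lambda(\theta)b^2\bigr]\le1 .
\]
So $\varphi_k(\theta)^2e^{\lambda(\theta)B_k}$ is a $(\G_k)$-supermartingale. For every bounded stopping time $\sigma$,
\begin{equation}\label{super}
\E\bigl[\varphi_\sigma(\theta)^2e^{\lambda(\theta)B_\sigma}\bigr]\le1 .
\end{equation}

\medskip\noindent\underline{STEP TWO}: \emph{an upper bound.}
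We claim that for all $y\in\Z^2$ and $K\ge1$,
\begin{equation}\label{upper}
\E\sum_{k\le K}b_k\one_{H_k(y)}\le C(L+\ln K).
\end{equation}
Let $\sigma_0=0$, and $\sigma_i=\min\{k:B_k\ge4^iL^2\}$ for $i\ge1$. Then $4^i\le\sigma_i\le4^iL^2$ for $i\ge1$, and $B_{\sigma_{i+1}}\le9\cdot4^iL^2$ for $i\ge0$. By Lemma~\ref{energy},
\[
\E\sum_{\sigma_i<k\le\sigma_{i+1}}b_k\one_{H_k(y)}\le6\cdot2^iL\;\E\,\En_{\sigma_i}.
\]
For $i=0$ the right side is $6L$. For $i\ge1$, \eqref{super} gives
\[
\E\,\En_{\sigma_i}\le\frac2\pi\int_0^{\pi/2}e^{-4^i\min(L^2\theta^2,1)/20}\,d\theta\le\frac C{2^iL}+e^{-4^i/20}.
\]
Summing over the $i$ with $4^i\le K$ proves \eqref{upper}.

\medskip\noindent\underline{STEP THREE}: \emph{a lower bound.}
Put $k_0=N^5$, $K=N^{10}$, $\theta_0=N^{-2}$ and $Z=\sum_{k\le K+1}b_k\one_{H_k(x)}$. We claim that
\begin{equation}\label{lower}
\E Z\ge c\ln N .
\end{equation}
For $k_0\le k\le K$ define the decreasing events
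\[
A_k=\Bigl\{\max_{j\le k}a_j\le N^2,\quad\int_{\theta_0}^{\pi/2}|\varphi_{k_0}(\theta)|\,d\theta\le N^{-8}\Bigr\}\in\G_k .
\]
We have $\P(a_j>N^2)\le e^{-N}$. By \eqref{super} and $B_{k_0}\ge k_0$, we also have $\E\varphi_{k_0}(\theta)^2\le e^{-N/20}$ on $[\theta_0,\pi/2]$. Hence $\P(A_K)\ge1/2$ for large $N$.

Let $\nu_k$ be the number of $s\in\{1,\dots,b_k\}$ with $\tau_{k-1}+s\equiv\|x\|\pmod2$. Let $k_0<k\le K+1$. On $A_{k-1}$ we have $N^5\le Q_{k-1}\le N^{14}$ and $|\varphi_{k-1}|\le|\varphi_{k_0}|$. So Lemma~\ref{local} applies to $a_1,\dots,a_{k-1}$ with $Q=Q_{k-1}$. Since $\|x-s\xi_k\|\le3N\le1/\theta_0$ for $s\le b_k$, it gives
\[
b_k\,\P(H_k(x)\mid\ba)\ge cT_k,\qquad\text{where}\quad T_k=\frac{b_k\nu_k}{Q_{k-1}}\one_{A_{k-1}}.
\]

To remove the parity condition, observe that
\begin{equation}\label{parity}
\frac{b_k^2}{Q_{k-1}}\one_{A_{k-1}}\le3T_k+2T_{k+1}\qquad(k_0<k\le K).
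\end{equation}
Indeed, if $\nu_k\ge1$ then $\nu_k\ge b_k/3$. If $\nu_k=0$ then $a_k=1$, because $L\ge2$. In that case $\nu_{k+1}\ge1$, $Q_k\le2Q_{k-1}$, and $A_{k-1}$ implies $A_k$.

Now use \eqref{parity}, then \eqref{ab}, and then $a_k^2/Q_{k-1}\ge\ln(Q_k/Q_{k-1})$:
\[
\E Z\ge c\sum_{k=k_0+1}^K\E\Bigl[\frac{a_k^2}{Q_{k-1}}\one_{A_{k-1}}\Bigr]\ge c\,\E\Bigl[\one_{A_K}\ln\frac{Q_K}{Q_{k_0}}\Bigr].
\]
On $A_K$ we have $Q_{k_0}\le N^9$ and $Q_K\ge N^{10}$. This proves \eqref{lower}.

\medskip\noindent\underline{STEP FOUR}: \emph{conclusion.}
Restart the walk at the end of the first run that visits $x$. That run has weight at most $L$, and \eqref{upper} applies to the restarted walk. Hence $\E Z\le C(L+\ln N)\,\P(Z>0)$. By \eqref{lower},
\[
\P(Z>0)\ge c\min\Bigl(1,\frac{\ln N}L\Bigr)\ge\frac cN .
\]
Finally, Markov's inequality gives $\P(\tau_{K+1}>N^{13})\le(K+1)L/N^{13}\le2/N^2$, which is negligible for large $N$.
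\end{proof}

\section{Regular sequences; an exact test on $\Z^2$}\label{Sreg}

We turn to sequences that may rise and fall, but not abruptly.

\begin{definition}[Regular sequence]
The sequence $(p_n)$ is \emph{regular} if there are $\delta\in(0,1/2)$, $r\ge1$ and $n_0$ such that, for all $n\ge n_0$,
\[
p_n\ge n^{2\delta-1},\qquad\text{and}\qquad\frac1r\le\frac{p_m}{p_n}\le r\quad\text{whenever }|m-n|\le\frac{n^\delta}{p_n}.
\]
For such a sequence put $V_n=\sum_{k=n_0}^n1/p_k$. Note that $n-n_0<V_n\le n^2$.
\end{definition}

Condition \eqref{EVreg} implies regularity, with $\delta=\min(\eps/2,\eps-\eps')$. In this section constants may depend on $\delta$, $r$ and $n_0$.

\begin{theorem}[Test for regular sequences]\label{T3}
Let $(p_n)$ be regular. The planar walk is fully recurrent if
\begin{equation}\label{test}
\sum_{n\ge n_0}\frac1{(1+p_n\ln n)\,V_n}=\infty,
\end{equation}
and it is strongly transient otherwise.
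\end{theorem}

We need two-sided local bounds. As in \cite[Section 5]{EV}, we obtain them by Fourier inversion and by averaging over the run lengths.

\begin{lemma}[Local bounds]\label{heat}
Let $(p_n)$ be regular and $m$ be large. Let $m+m^{\delta/2}/p_m\le n\le m^9$ and $W=V_n-V_m$. Then for all $x$,
\[
\P(S_n-S_m=x\mid\F_m)\le C/W .
\]
This probability is at least $c/W$ if $\|x\|\le m^{-\delta/8}\sqrt W$ and $\|x\|\equiv n-m\pmod2$.
\end{lemma}

\begin{proof}
Let $p_*=\min_{m<t\le n}p_t$. We first check that
\begin{equation}\label{many}
Wp_*^2\ge r^{-3}m^{\delta/2}.
\end{equation}
Let $t$ attain the minimum, and let $\ell=m^{\delta/2}/p_*$. If $t-m\ge\ell$, the indices in $(t-\ell,t]$ contribute at least $\ell/(rp_*)$ to $W$. Otherwise $p_m\le rp_*$, and the first $\lceil m^{\delta/2}/p_m\rceil$ terms of $W$ contribute at least $m^{\delta/2}/(rp_m^2)$. Both cases give \eqref{many}.

The updates cut the steps $m+1,\dots,n$ into pieces. There is an initial piece of $\alpha_0\ge0$ steps in the direction $Y_m$. It is followed by pieces of lengths $\alpha_1,\dots,\alpha_J$ with fresh directions. All these lengths are independent of $\F_m$. Put $\varphi(\theta)=\prod_{j=1}^J\cos(\alpha_j\theta)$. We claim that
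\begin{equation}\label{char}
\E\varphi(\theta)^2\le C\exp\bigl(-cW\min(\theta^2,p_*^2)\bigr),\qquad0\le\theta\le\pi/2 .
\end{equation}

To see this, split $(m,n]$ into consecutive blocks. A block starting at $t$ has $2h$ points, where $h=\lceil1/(2rp_t)\rceil$; the last block may be incomplete. Since $2h\le3/p_t$, a block contributes at most $3r/p_t^2$ to $W$.

For a complete block, put $X=\sin^2(s\theta)$ if its first update is among its first $h$ points and the next update comes $s\le h$ units later. Otherwise put $X=0$. These variables are independent for different blocks, and $\varphi(\theta)^2\le\prod(1-X)$. There is an update among the first $h$ points with probability at least $c$. Given the position of the first one, each $s\le h$ has probability at least
\[
(p_t/r)\bigl(1-(h-1)rp_t\bigr)\ge p_t/(2r).
\]
By Lemma~\ref{sines},
\[
\E X\ge c\,p_th\min(1,h^2\theta^2)\ge c\,p_t^{-2}\min(\theta^2,p_*^2).
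\]
Multiplying over the complete blocks gives \eqref{char}. The incomplete block only affects the constant $C$.

\smallskip\noindent\emph{Upper bound.}
Given the lengths, the probability in question is at most $(\int_0^{\pi/2}|\varphi|)^2$, by the factorization in \eqref{rotate} and Fourier inversion. By Minkowski's inequality, \eqref{char} and \eqref{many},
\[
\E\Bigl(\int_0^{\pi/2}|\varphi|\Bigr)^2\le\Bigl(\int_0^{\pi/2}(\E\varphi^2)^{1/2}\Bigr)^2\le C\bigl(W^{-1/2}+e^{-cm^{\delta/2}}\bigr)^2 .
\]
This is at most $C/W$, since $W\le m^{18}$.

\smallskip\noindent\emph{Lower bound.}
Put $D=m^{-\delta/8}\sqrt W$, $\theta_0=1/(2D)$ and $Q=16rW$. By \eqref{many}, $Dp_*\ge cm^{\delta/8}$. Hence $\theta_0\le p_*$, and
\[
\P\Bigl(\max_{0\le j\le J}\alpha_j>D\Bigr)\le ne^{-p_*(D-1)}=o(1)
\]
as $m\to\infty$, uniformly in $n$. By \eqref{char}, $\E\int_{\theta_0}^{\pi/2}|\varphi|\le Ce^{-cm^{\delta/4}}$. So this integral is at most $1/(8\sqrt Q)$ with probability $1-o(1)$.

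For $t\in(m,n]$, let $U_t$ count the steps from step $t$ to the end of its piece, inclusive. The event $U_t>s$ requires that none of $t,\dots,t+s-1$ is an update time. By regularity,
\[
\E U_t\le r/p_t+ne^{-(t^\delta-1)/r}\le2r/p_t .
\]
Therefore $\E\sum_j\alpha_j^2\le2\sum_t\E U_t\le Q/4$.

With probability at least $1/2$, we thus have $\alpha_0\le D$ together with all the hypotheses of Lemma~\ref{local}. Apply that lemma at the point $x-\alpha_0Y_m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
Fix $w$ and put $\gamma_n=1/(1+p_n\ln n)$.

\medskip\noindent\underline{Transience.}
Suppose that $\sum\gamma_n/V_n<\infty$. Lemma~\ref{heat} with $m=\lceil n^{1/3}\rceil$ gives $\P(S_n=w)\le C/V_n$ for large $n$.

Split the large integers into consecutive intervals $I=[t,t+\ell)$, where $\ell=\lfloor t^\delta/(2p_t)\rfloor$. For $m\in I$ and $s\le\ell$ we have $V_{m+s}-V_m\le rs/p_t$. The lower bound of Lemma~\ref{heat}, with $x=0$, applies to all even $s$ between $r(2t)^{\delta/2}/p_t$ and $\ell$. Including the term $s=0$, we get
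\[
\sum_{s=0}^\ell\P(S_{m+s}=S_m\mid\F_m)\ge1+c\,p_t\ln t\ge c/\gamma_t .
\]
Decomposing at the first visit to $w$ during $I$ now gives
\[
\P(w\text{ is visited during }I)\le C\gamma_t\sum_{t\le n<t+2\ell}\P(S_n=w)\le C\sum_{n\in I}\frac{\gamma_n}{V_n}.
\]
The last step uses that $V_n$ increases and that $\gamma_n\asymp\gamma_t$ on $I$. By the Borel--Cantelli lemma, $w$ is a.s.\ visited finitely often.

\medskip\noindent\underline{Recurrence.}
We first show that for large $m$,
\begin{equation}\label{potential}
\sum_{n=m}^{m^3}\gamma_n\,\P(S_n=S_m\mid\F_m)\le C .
\end{equation}
For $n<m+m^{\delta/2}/p_m$ we have $\gamma_n\le r\gamma_m$ and $p_n\le rp_m$. The walk cannot return to $S_m$ before the first update time $\rho\ge m$. Restart it at $\rho$ and apply Proposition~\ref{green} with the constant sequence $\min(1,rp_m)$. This shows that these $n$ contribute at most $C\gamma_m(1+p_m\ln m)=C$.

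For the other $n$, use $\gamma_n\le(V_n-V_{n-1})/\ln m$ and Lemma~\ref{heat}. They contribute at most
\[
\frac C{\ln m}\sum_{m<n\le m^3}\frac{V_n-V_{n-1}}{V_n-V_m}\le\frac{C(1+\ln V_{m^3})}{\ln m}\le C .
\]
This proves \eqref{potential}.

Now let $N_i=2^{3^i}$, and define
\[
Z_i=\sum_{N_{i+1}<n\le N_{i+2}}\gamma_n\one_{\{S_n=w\}},\qquad s_i=\sum_{N_{i+1}<n\le N_{i+2}}\frac{\gamma_n}{V_n}.
\]
Let $i$ be large and $m=N_i$. For $n$ in these sums we have $n\le m^9$ and $V_n-V_m\ge m^3/2$, while $\|w-S_m\|\le2m$. So the lower bound of Lemma~\ref{heat} applies whenever $n\equiv\|w\|\pmod2$. Consecutive terms of $s_i$ are comparable, and hence $\E(Z_i\mid\F_{N_i})\ge cs_i$. Decomposing at the first visit counted by $Z_i$ and using \eqref{potential}, we obtain
\[
\P(Z_i>0\mid\F_{N_i})\ge cs_i .
\]
Under \eqref{test}, $\sum s_i$ diverges along the even or along the odd indices. Since $Z_i$ is $\F_{N_{i+2}}$-measurable, the conditional Borel--Cantelli lemma along those indices completes the proof.
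\end{proof}

\begin{example}[Infinitely many expected returns, yet transient]
For $n\ge e^4$ let $p_n=f(\ln n)$, where
\[
f(u)=\max\Bigl(u^{-2},\ \exp\bigl(-\tfrac12\operatorname{dist}(u,\{1,4,9,\dots\})\bigr)\Bigr).
\]
The function $\ln f$ is $\frac12$-Lipschitz on $[4,\infty)$. So $(p_n)$ is regular and $V_n\asymp n/p_n$. Lemma~\ref{heat} gives $\P(S_n=0)\asymp p_n/n$ for large even $n$. Since $\int_4^\infty f=\infty$, the expected number of returns is infinite.

The series in \eqref{test}, however, is comparable to $\int_4^\infty\min(f(u),1/u)\,du$. This is finite, because the peak at $i^2$ contributes $O(i^{-2}\ln i)$. The walk is strongly transient, so the factor $1+p_n\ln n$ cannot be dropped.
\end{example}

\section{Irregular sequences; failure of monotonicity}\label{Sirr}

By Theorem~\ref{T2}, lowering the sequence preserves strong transience whenever one of the two sequences is non-increasing. It is natural to hope for the same conclusion, and for a series test, with no assumption at all. Both statements are false.

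\begin{theorem}[No monotonicity; no universal series test]\label{T4}
Let $d=2$.
\begin{itemize}
\item[(a)] There are $\{0,1\}$-valued sequences $p'_n\le p_n$ such that the walk is strongly transient for $(p_n)$ and fully recurrent for $(p'_n)$. Given any non-negative function $g(n)\to\infty$, one can also require $p_1+\dots+p_n\le g(n)$ for all $n$.
\item[(b)] There are no functions $f_n:\{0,1\}^n\to[0,\infty)$ such that, for all $\{0,1\}$-valued sequences, strong transience is equivalent to $\sum_nf_n(p_1,\dots,p_n)<\infty$.
\end{itemize}
\end{theorem}

Two devices in the proof come from work on Rademacher walks. Long blocks with two step sizes are used to force recurrence in \cite{BCJ,BV2}. Step sizes that divide each other are used to force transience in \cite{BCJ}.

\begin{proof}
A $\{0,1\}$-valued sequence with infinitely many ones amounts to a deterministic list of run lengths.

(a) We build both lists in stages. Suppose that stage $i$ starts at time $t_i$, with $t_1=0$. Let $X$ and $X'$ be independent simple random walks on $\Z^2$, started at $0$. Since they are recurrent, we can choose $J\ge1$ and $0=n_0<n_1<\dots<n_{J+1}$ such that:
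\begin{itemize}
\item for each $\|x\|\le2t_i$, the walk $X$ visits $x$ by time $J$ with probability at least $3/4$;
\item with probability at least $3/4$, the walk $X'$ visits $0$ in every interval $(n_j,n_{j+1}]$, $0\le j\le J$.
\end{itemize}
Put $M_i=n_{J+1}+J$ and $h_i=M_i+i$. Only now choose an integer $L_i\ge2^{h_i+1}$, so large that $g(n)\ge\sum_{j\le i}(M_j+h_j)$ for all $n\ge L_i/2$.

\smallskip\noindent\emph{The recurrent sequence.}
Stage $i$ of $(p'_n)$ consists of groups $j=0,\dots,J$. Group $j$ has $n_{j+1}-n_j$ runs of length $L_i$, and consecutive groups are separated by one run of length $1$. There are $M_i$ runs in all.

Realize $X$ by the directions of the short runs, and $X'$ by those of the long runs. At the ends of the runs of group $j$, the displacement since time $t_i$ is $X_j+L_iX'_n$, with $n_j<n\le n_{j+1}$. So, given $\F_{t_i}$, each $w$ with $\|w\|\le t_i$ is visited in stage $i$ with probability at least $9/16$. The conditional Borel--Cantelli lemma gives full recurrence.

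\smallskip\noindent\emph{The transient sequence.}
To obtain $(p_n)$, cut the first run of each stage $i$ into runs of lengths
\[
L_i-2^{h_i}+1,\ 1,\ 2,\ 4,\ \dots,\ 2^{h_i-1}.
\]
Then $p_n\ge p'_n$. Stage $i$ has $M_i+h_i$ updates, all after time $L_i/2$. This gives the bound by $g$.

The $2^j$ sums $\pm1\pm2\pm\dots\pm2^{j-1}$ are distinct. So $\En_k\le2^{-j}$ as soon as these lengths have occurred. In particular $\En_k\le2^{1-i}$ from the start of stage $i$ on. Lemma~\ref{energy} gives $\P(H_k(w))\le2\En_{k-1}$. The expected number of visits to $w$ in stage $i$ is therefore at most
\[
2\Bigl(2^{1-i}+\sum_{j\ge0}\min(2^{1-i},2^{-j})+M_i2^{-h_i}\Bigr)\le Ci\,2^{-i}.
\]
This is summable, so the walk is strongly transient.

(b) Suppose that such $f_n$ exist. We build a list in which all runs of stage $j$ have the same length $\ell_j$, with $\ell_1=1$.

If stage $j$ went on for ever, the embedded walk would eventually be a simple random walk on a translate of $\ell_j\Z^2$. It would not be strongly transient, so the series would diverge. We may therefore end stage $j$, after at least one run, at an update time $t_j$ with
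\[
\sum_{n\le t_j}f_n(p_1,\dots,p_n)\ge j .
\]
Let $\ell_{j+1}$ be a multiple of $\ell_j$ larger than $2t_j$, and continue. For the resulting sequence the series diverges.

All run lengths after time $t_j$ are multiples of $\ell_{j+1}$. So at each later time, at least one coordinate of the walk is congruent modulo $\ell_{j+1}$ to the same coordinate of $S_{t_j}$. If $\|w\|\le t_j$, a visit to $w$ after time $t_j$ thus forces $S_{t_j}$ and $w$ to agree in a coordinate. Conditioning on the axes of the runs and using \eqref{erdos}, we see that the probability of this tends to $0$ as $j\to\infty$. Hence the walk is strongly transient, a contradiction.
\end{proof}

\begin{remark}
(i) The failure of monotonicity does not depend on the values $0$ and $1$. Replace $p_n$ by $(1-2^{-n})p_n+2^{-n-1}\in(0,1)$, and do the same for $p'_n$. The change is summable, so the old and new walks can be coupled to have eventually the same steps. This preserves both strong transience and full recurrence.

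(ii) It is left open in \cite{EV} whether $\P(S_n=0\text{ i.o.})$ can lie strictly between $0$ and $1$. It can; the following adapts a one-dimensional example from \cite{BCJ}. Take the run lengths $1,1,2,2,2,\dots$. With probability $1/2$ both coordinates of $S_2$ are even, and the walk then returns to $0$ infinitely often a.s. Otherwise both are odd, and it never returns.
\end{remark}

\section{Some open problems}\label{Sopen}

Theorems~\ref{T2} and~\ref{T3} do not decide every planar sequence. By Theorem~\ref{T4}(b), no convergence test can characterize strong transience for all of them. The following questions remain.

\begin{problem}[Beyond regularity]
The examples in Theorem~\ref{T4} use long stretches with no updates. Does monotonicity hold among the sequences with $p_n\ge n^{-\alpha}$, for a fixed $\alpha\in(0,1)$? Is every such walk either fully recurrent or strongly transient?
\end{problem}

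\begin{problem}[Continuous time]
We have treated only the lattice walk. For the planar models of \cite{BV1} with a non-increasing rate $\lambda(t)$, is transience equivalent to $\int^\infty\lambda(t)\,dt/t<\infty$?
\end{problem}

\section{Appendix}

Both lemmas below are routine Fourier estimates. We prove them in the forms used above.

\begin{lemma}\label{sines}
For every integer $h\ge1$ and $0\le\theta\le\pi/2$,
\[
\sum_{s=1}^h\sin^2(s\theta)\ge\frac h8\min(1,h^2\theta^2).
\]
\end{lemma}

\begin{proof}
We use $\sin y\ge2y/\pi$ on $[0,\pi/2]$. If $h\theta\le\pi/2$, the sum is at least $4\theta^2h^3/(3\pi^2)\ge h^3\theta^2/8$. Otherwise it equals
\[
\frac h2+\frac14-\frac{\sin((2h+1)\theta)}{4\sin\theta}\ge\frac h2-\frac\pi{8\theta}\ge\frac h4 .\qedhere
\]
\end{proof}

\begin{lemma}\label{local}
Let $\alpha_1,\dots,\alpha_J$ be positive integers, and let $\varphi(\theta)=\prod_j\cos(\alpha_j\theta)$. Suppose that $\theta_0\in(0,1]$ and $Q$ satisfy
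\[
\theta_0\max_j\alpha_j\le1,\qquad Q\ge\max\Bigl(\sum_j\alpha_j^2,\ \theta_0^{-2}\Bigr),\qquad\int_{\theta_0}^{\pi/2}|\varphi(\theta)|\,d\theta\le\frac1{8\sqrt Q}.
\]
Let $\xi_j$ be independent and uniform on $\{\pm e_1,\pm e_2\}$. If $\|x\|\le1/\theta_0$ and $\|x\|\equiv\sum_j\alpha_j\pmod2$, then
\[
\P\Bigl(\sum_j\alpha_j\xi_j=x\Bigr)\ge\frac1{16\pi^2Q}.
\]
\end{lemma}

\begin{proof}
Let $\mu$ be the law of $\pm\alpha_1\pm\dots\pm\alpha_J$. Let $|u|\le1/\theta_0$ and $u\equiv\sum_j\alpha_j\pmod2$. By Fourier inversion and the symmetry $\theta\mapsto\pi-\theta$,
\[
\mu(u)=\frac2\pi\int_0^{\pi/2}\cos(u\theta)\varphi(\theta)\,d\theta .
\]
On $[0,\theta_0]$ we have $\cos(u\theta)\ge1/2$ and $\varphi(\theta)\ge0$. On the smaller interval $[0,Q^{-1/2}]$ we have $\varphi(\theta)\ge1-Q\theta^2/2\ge1/2$. Hence
\[
\mu(u)\ge\frac2\pi\Bigl(\frac14-\frac18\Bigr)\frac1{\sqrt Q}=\frac1{4\pi\sqrt Q}.
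\]
Apply this to $u=x_1+x_2$ and $u=x_1-x_2$, and multiply as in \eqref{rotate}.
\end{proof}

\end{document}
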